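\documentclass[12pt,aps,prd,onecolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ecm}{\,e\,\mathrm{cm}}
\newcommand{\ub}{\bar u}

\begin{document}

\title{Probing \boldmath{$\tau$} lepton dipole moments with kinematics and spin at multi-TeV muon colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that final-state kinematics and polarization extend the reach of a multi-TeV muon collider on all four dipole moments of the $\tau$ lepton. We compute $\tau^+\tau^-H$, $\tau^+\tau^-Z$ and $W\tau\nu$ production in closed form at high energy, and prove that a differential analysis is at least as sensitive as a counting experiment with calculable effective yields. In $W\tau\nu$ production the weak dipole gives a backward longitudinal $W$ and a right-handed $\tau$, whereas the Standard Model gives a forward transverse $W$ and a left-handed $\tau$. This makes the channel the leading probe of the weak moments. Transverse $\tau$ polarization in $\mu^+\mu^-\to\tau^+\tau^-$ adds a signal linear in the dipoles. For $10$~TeV and $10\,\mathrm{ab}^{-1}$, with the efficiencies and the nominal $95\%$ CL criterion of the best previous study and ideal polarimetry in $45\%$ of $\tau$ decays, we find $|\Delta a_\tau|<9.8\times10^{-6}$, $|d_\tau|<5.5\times10^{-20}\ecm$, $|\Delta a_\tau^Z|<1.0\times10^{-5}$ and $|d_\tau^Z|<5.7\times10^{-20}\ecm$. The weak bounds improve by a factor $1.7$, rising to $2.8$ at $3$~TeV, and the electromagnetic ones by $1.2$. Without any decay information the factors are $1.4$ and $1.2$.
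\end{abstract}

\maketitle

\section{Introduction}

The dipole moments of the electron and the muon are among the best measured quantities in particle physics. The $\tau$ decays too quickly for its spin precession to be followed, and its anomalous magnetic moment is known only to a few times $10^{-3}$. Yet it is the lepton most affected by new physics whose couplings grow with mass.

A multi-TeV muon collider can close much of this gap. Gauge invariance ties each dipole vertex to a contact interaction with the Higgs field, whose effect grows with energy~\cite{BP}. Following earlier work on $\tau$-pair final states~\cite{Koksal,Qian,Denizli}, Buttazzo, Levati, Ma, Maltoni, Paradisi and Wang~\cite{MuC,Letter} surveyed the relevant channels and obtained the strongest muon-collider projections so far. Their bounds come from counting events after cuts on invariant masses and transverse momenta, and are dominated by $\mu^+\mu^-\to\tau^+\tau^-H$.

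Counting does not use the fact that the signal and the Standard Model (SM) background have different helicities, and hence different production and decay distributions. Several tools for exploiting this are known. Angular cuts separate longitudinal from transverse bosons in diboson production~\cite{Diboson,TwoPaths}. Transverse spin restores the interference between dipole and SM amplitudes~\cite{BN,Vidal,Wen}, as shown for $\tau$ pairs in the SM Effective Field Theory (SMEFT) by Lo Chiatto~\cite{LoChiatto} and recently applied to $Z$ factories by Du, Zou, He and Xie~\cite{Du}. Event weights can be optimized for small signals~\cite{Atwood,Davier,Diehl}.

In this work we apply these ideas to the channels that set the muon-collider reach. The main new ingredients are a differential treatment of $\mu^+\mu^-\to W\tau\nu$, which on its own beats the combined weak-dipole bound of Ref.~\cite{MuC}, and an inequality that keeps the weighting method valid when only a few events are expected. The calculation is analytic. No simulation is used, and every number follows from the formulas given below.

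Section~\ref{sec:status} collects the existing bounds and projections, and Sec.~\ref{sec:smeft} fixes the couplings. Section~\ref{sec:pheno} sets up the analysis, treats each channel and combines them. We conclude in Sec.~\ref{sec:summary}. The integrals are in Appendix~\ref{app}.

\section{Current status of the tau lepton dipole moments}
\label{sec:status}

We denote by $\Delta a_\tau$ and $d_\tau$ the new-physics contributions to the magnetic and electric moments, and by $\Delta a^Z_\tau$ and $d^Z_\tau$ their counterparts for the $Z$ boson. At $95\%$ confidence level (CL), CMS finds $a_\tau\in[-4.2,6.2]\times10^{-3}$~\cite{CMS} and Belle finds $d_\tau\in[-1.85,0.61]\times10^{-17}\ecm$~\cite{Belle}. Table~\ref{tab:status} lists the projections against which our results should be measured.

\begin{table}[htb]
\begin{tabular}{l|cccc}
\hline\hline
 & $|\Delta a_\tau|$ & $|d_\tau|$ [$e$\,cm] & $|\Delta a^Z_\tau|$ & $|d^Z_\tau|$ [$e$\,cm]\\
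\hline
Muon collider, 10 TeV~\cite{MuC} & $1.2\times10^{-5}$ & $6.6\times10^{-20}$ & $1.8\times10^{-5}$ & $1.0\times10^{-19}$\\
FCC-ee, rates~\cite{FCC} & $2.8\times10^{-5}$ & $2.5\times10^{-18}$ & $1.0\times10^{-5}$ & $4.4\times10^{-19}$\\
FCC-ee, spin~\cite{Du} & --- & $4.6\times10^{-20}$ & --- & $4.9\times10^{-21}$\\
\hline\hline
\end{tabular}
\caption{One-parameter statistical projections at $95\%$ CL. The last row is twice the $1\sigma$ uncertainty of Ref.~\cite{Du}, which assumes ideal angular reconstruction.}
\label{tab:status}
\end{table}

\section{Tau dipole moments in the SMEFT}
\label{sec:smeft}

We use the operators and conventions of Ref.~\cite{MuC},
\begin{equation}
\mathcal L\supset\frac1{\Lambda^2}\,\bar\ell_L\sigma^{\mu\nu}\tau_R\left(\mathcal C_{\tau B}B_{\mu\nu}+\mathcal C_{\tau W}\,\sigma_IW^I_{\mu\nu}\right)\varphi+\mathrm{h.c.},
\end{equation}
with $\mathcal C_{\tau\gamma}=c_W\mathcal C_{\tau B}-s_W\mathcal C_{\tau W}$ and $\mathcal C_{\tau Z}=-s_W\mathcal C_{\tau B}-c_W\mathcal C_{\tau W}$. For $V=\gamma,Z$ we define the complex moments
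\begin{equation}
a_V=\frac{2\sqrt2\,m_\tau v}{e\Lambda^2}\,\mathcal C_{\tau V},\qquad
\Delta a^{(Z)}_\tau=\mathrm{Re}\,a_V,\qquad
d^{(Z)}_\tau=\frac{e}{2m_\tau}\,\mathrm{Im}\,a_V .
\end{equation}
Our inputs are $\alpha=1/128$, $s_W^2=0.23$, $m_\tau=1.777$~GeV and $v=246$~GeV, so that $e/2m_\tau=5.55\times10^{-15}\ecm$.

At high energy a muon of chirality $\lambda$ couples to $B$ and $W^3$ with strengths $g'Y_\lambda$ and $gT_\lambda$. The neutral component of $\varphi$ multiplies $\mathcal C_{\tau B}B-\mathcal C_{\tau W}W^3$, and the charged one multiplies $\mathcal C_{\tau B}B+\mathcal C_{\tau W}W^3$. The dipole amplitudes are therefore proportional to
\begin{equation}
D^{0,+}_\lambda=\frac{g'Y_\lambda\mathcal C_{\tau B}\mp gT_\lambda\mathcal C_{\tau W}}{\Lambda^2}\equiv\frac{e^2\,\delta^{0,+}_\lambda}{2\sqrt2\,m_\tau v},
\end{equation}
where
\begin{equation}
\delta^0_\lambda=-a_\gamma+z_\lambda a_Z,\qquad \delta^+_R=\delta^0_R,\qquad \delta^+_L=\frac{a_Z}{2s_Wc_W}.
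\label{eq:delta}
\end{equation}
Here $z_L=(s_W^2-\frac12)/(s_Wc_W)=-0.642$ and $z_R=s_W/c_W=0.547$ are the $Z$ charges in units of $e$. Note that both operators contribute to the charged channel.

SM exchange between a muon and a $\tau$ of chirality $h$ has strength $e^2G_{\lambda h}=g'^2Y_\lambda Y_h+g^2T_\lambda T_h$, with
\begin{equation}
G_{LL}=1.412,\qquad G_{RR}=1.299,\qquad G_{LR}=G_{RL}=0.649 .
\end{equation}

\section{Probing tau dipole moments at multi-TeV muon colliders}
\label{sec:pheno}

\subsection{Analysis framework}
\label{sec:frame}

\paragraph*{Collider benchmarks.}
As in Ref.~\cite{MuC}, the beams are unpolarized, $\sqrt s=3,6,10,14$~TeV, and the luminosity is $\mathcal L=10\,(\sqrt s/10\,\mathrm{TeV})^2\,\mathrm{ab}^{-1}$. We switch on one $a_V$ at a time and write
\begin{equation}
y=\left(\frac{|a_V|}{10^{-5}}\right)^2\left(\frac{\sqrt s}{10\,\mathrm{TeV}}\right)^4 .
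\end{equation}

\paragraph*{Event selection and reconstruction.}
We keep the detector assumptions of Ref.~\cite{MuC}. Visible objects lie at $10^\circ<\theta<170^\circ$ and are separated by $\Delta R>0.4$. Each $\tau$ is identified with efficiency $\epsilon_\tau=0.8$, an $H\to b\bar b$ decay is tagged with efficiency $0.96$, and a $Z$ is mistaken for a Higgs boson with probability $0.15$. Momenta, including that of the prompt neutrino, are known at production level. The lepton pair must have a mass above $\sqrt s/10$. Smooth weights replace the cuts on transverse momenta.

Initial-state radiation reduces the squared energy to $\xi s$. We require $\xi>0.64$ and define all variables in the frame of the hard collision. A rate that scales as $s^n$ is multiplied by~\cite{KF}
\begin{equation}
R_n=\int_{0.64}^1\!d\xi\,\xi^n\left[\beta\Big(1+\frac{3\beta}4\Big)(1-\xi)^{\beta-1}-\frac\beta2(1+\xi)\right],\qquad
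\beta=\frac{2\alpha(0)}\pi\Big(\ln\frac s{m_\mu^2}-1\Big).
\end{equation}
For $3\le\sqrt s/\mathrm{TeV}\le14$ one has $R_1>0.90$, $R_0>0.93$ and $R_{-1}<0.98$. We use these limiting values.

We add one assumption. In a fraction $F=0.45$ of $\tau$ decays, corresponding to $\pi\nu$, $\rho\nu$ and three-prong $a_1\nu$~\cite{PDG}, the polarimeter vector $\mathbf n$ is reconstructed. This is a unit vector distributed as $1+\mathbf n\cdot\mathbf P$ for $\tau$ polarization $\mathbf P$~\cite{Tsai,Davier,Kuhn}. The other decays are given no analyzing power. A 5~TeV $\tau$ travels about 25~cm, and the impact parameters of its decay products, of order $c\tau_\tau=87\,\mu$m, are well above the projected $5\,\mu$m resolution~\cite{MAIA}. Complete reconstruction is nevertheless an idealization, especially for the $\pi^0$ direction, so we also give results without it.

\paragraph*{Statistical procedure.}
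Let $B$ be the SM event density and $B+S$ the density with dipoles. Adding the counting significance of Refs.~\cite{Cowan,MuC} in quadrature over fine bins gives
\begin{equation}
\mathcal S^2=2\int\left[(S+B)\ln\Big(1+\frac SB\Big)-S\right].
\label{eq:sig}
\end{equation}
Following Ref.~\cite{MuC}, we take $\mathcal S=2$ as the nominal $95\%$ CL. We also consider the more demanding exclusion statistic $q=2\int[S-B\ln(1+S/B)]$.

Equation~\eqref{eq:sig} cannot be integrated in closed form, and expanding it in $S/B$ would overstate the reach because the best regions have $S>B$. We bound it from below instead. For any weight function $w$, let
\begin{equation}
I_1=\int wS,\qquad I_2=\int w^2S,\qquad I_B=\int w^2B .
\end{equation}
Then, for $I_2>0$, \emph{both $\mathcal S^2$ and $q$ are at least as large as in a single counting experiment with yields}
\begin{equation}
S_*=\frac{I_1^2}{I_2},\qquad B_*=\frac{I_BI_1^2}{I_2^2}.
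\label{eq:eff}
\end{equation}
To prove this, we use the identities
\begin{equation}
\mathcal S^2=2\int_0^1\!d\eta\,(1-\eta)\int\frac{S^2}{B+\eta S},\qquad
q=2\int_0^1\!d\eta\,\eta\int\frac{S^2}{B+\eta S},
\label{eq:rep}
\end{equation}
which follow by performing the $\eta$ integral. For each $\eta$, the Cauchy--Schwarz inequality gives
\begin{equation}
\int\frac{S^2}{B+\eta S}\ \ge\ \frac{I_1^2}{I_B+\eta I_2}=\frac{S_*^2}{B_*+\eta S_*}.
\label{eq:CS}
\end{equation}
Inserting this in Eq.~\eqref{eq:rep} reproduces the one-bin expressions, which completes the proof.

For $I_2\to0$ the bound becomes $I_1^2/I_B$, the usual optimal-observable result~\cite{Atwood,Davier,Diehl}. Two further properties will be used. If $S$, $B$ and $w$ factorize into production and decay parts, so do $S_*$ and $B_*$. If acceptance cuts remove a fraction $\kappa$ of $I_1$ and $S\ge0$, the bound is multiplied by at least $(1-\kappa)^2$, since $I_2$ and $I_B$ can only decrease.

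\paragraph*{Interpretation of the projections.}
Like those of Ref.~\cite{MuC}, our results are tree-level statistical sensitivities that include only the dipole operators. They omit reducible backgrounds, systematic errors, electroweak loop corrections and running. We also drop corrections of relative order $M_Z^2/s_{ij}$, where $s_{ij}$ is a two-particle invariant, and interference terms suppressed by $m_\tau$, which we estimate at the percent level. At our bounds $s|\mathcal C_{\tau V}|/\Lambda^2<0.3$, far below the unitarity limit quoted in Ref.~\cite{MuC}.

\subsection{\boldmath{$\mu^+\mu^-\to\tau^+\tau^-$}}
\label{sec:direct}

\subsubsection{SMEFT description}

Let $c=\cos\theta$, with $\theta$ the angle between the $\tau^-$ and the $\mu^-$, and let $\lambda,h=+1$ for $R$ and $-1$ for $L$. Up to phase conventions, the helicity amplitudes are
\begin{equation}
A_\lambda(h,-h)=e^2G_{\lambda h}(1+\lambda hc),\qquad
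A_\lambda(-,-)=A_\lambda(+,+)^*=-\lambda e^2\frac{\sqrt s}{2m_\tau}\,\delta^0_\lambda\sin\theta .
\end{equation}
The SM and dipole terms interfere only in the off-diagonal entries of the spin density matrix~\cite{Vidal,LoChiatto}. Contracting it with the polarimeters gives
\begin{equation}
dN=\frac{\mathcal Le^4}{64\pi s}\left\{\Sigma+\frac{\sqrt s}{m_\tau}|a_V|\Big[T_0\,(n^-_\perp+n^+_\perp)+T_1\,(n^-_\perp n^+_z-n^-_zn^+_\perp)\Big]+\dots\right\}\frac{dc}2\frac{d\Omega_-}{4\pi}\frac{d\Omega_+}{4\pi}.
\end{equation}
Here $n^\pm_z$ is the helicity component and $n^\pm_\perp$ is the component along a transverse axis fixed by $\arg a_V$. This axis lies in the scattering plane for a magnetic moment and is normal to it for an electric one. The dots stand for SM spin terms and for terms quadratic in $a_V$. The coefficients are
\begin{align}
\Sigma&=\sum_{\lambda,h}G_{\lambda h}^2(1+\lambda hc)^2=4.523\,(1+c^2)+5.672\,c,\\
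T_{0,1}&=-\sin\theta\sum_\lambda\lambda\,\frac{\delta^0_\lambda}{a_V}\left[G_{\lambda L}(1-\lambda c)\pm G_{\lambda R}(1+\lambda c)\right].
\end{align}
Up to overall signs, the weak dipole gives $T_0=(2.387+0.844c)\sin\theta$ and the electromagnetic dipole gives $T_1=(1.412+4.009c)\sin\theta$. The other two coefficients are small and will not be used. The SM correlation between the two transverse spins has magnitude $C=2\sin^2\theta\sum_\lambda G_{\lambda L}G_{\lambda R}=3.520\sin^2\theta$.

\subsubsection{Phenomenological analysis}

For the weak dipole we take $w=p(c)(n^-_\perp+n^+_\perp)$ with $p=(1-c/2)\sin\theta$, setting $\mathbf n=0$ for an unanalyzed $\tau$. Averaging over $c$ gives $\langle pT_0\rangle=1.535$, $\langle p^2\Sigma\rangle=3.077$ and $\langle p^2C\rangle=1.944$. The weight is odd in the transverse spins, so $I_2$ has no linear term and is below $1\%$ of $I_B$. The acceptance loss is negligible because $p$ and $T_0$ vanish along the beams.

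Using $\langle n_in_j\rangle=\delta_{ij}/3$ and the unfavorable sign of $C$, Eq.~\eqref{eq:CS} gives
\begin{equation}
\mathcal S^2_{\tau\tau}\ge\mathcal N\,\frac{(4F/3)^2\langle pT_0\rangle^2}{\frac23F\langle p^2\Sigma\rangle+\frac29F^2\langle p^2C\rangle}=0.738\,y\left(\frac{10\,\mathrm{TeV}}{\sqrt s}\right)^2,
\qquad
\mathcal N=\epsilon_\tau^2R_0\frac{\mathcal Le^4|a_V|^2}{256\pi m_\tau^2}.
\label{eq:linZ}
\end{equation}

For the electromagnetic dipole both decays must be analyzed. We take $w=p(c)(n^-_\perp n^+_z-n^-_zn^+_\perp)$ with $p=(c+\frac13)\sin\theta$, for which $\langle pT_1\rangle=0.848$ and $\langle p^2\Sigma\rangle=1.768$. Then
\begin{equation}
\mathcal S^2_{\tau\tau}\ge\mathcal N\,\frac{8F^2}9\frac{\langle pT_1\rangle^2}{\langle p^2\Sigma\rangle}=0.064\,y\left(\frac{10\,\mathrm{TeV}}{\sqrt s}\right)^2 .
\label{eq:linA}
\end{equation}

At 10~TeV this channel alone gives $|a_Z|<2.3\times10^{-5}$ and $|a_\gamma|<7.9\times10^{-5}$. The rate measurement of Ref.~\cite{MuC} gives $1.4\times10^{-4}$ and $8.8\times10^{-5}$. The spin observables arise at order $\Lambda^{-2}$, and they determine the sign and the CP phase of the dipole.

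\subsection{Electroweak boson-associated tau production}
\label{sec:assoc}

\subsubsection{SMEFT description}

We label the $\mu^-$, the $\mu^+$, the $\tau^-$, the $\tau^+$ or $\bar\nu_\tau$, and the boson by $1,\dots,5$. Invariants $s_{ij}=2p_i\cdot p_j$ are given in units of $s$. The charged process is written for $W^+\tau^-\bar\nu_\tau$, and its CP conjugate is included in all yields. We use the variables
\begin{itemize}
\item $r=s_{34}$, so that the boson carries a fraction $x=1-r$ of the beam energy;
\item $c=\cos\theta$, with $\theta$ the angle between the boson and the $\mu^-$, and $u=1-\ub=(1-c)/2$;
\item $k=\cos\theta_*$ and $\phi$, the angles of the $\tau^-$ about the boson direction in the $(34)$ rest frame.
\end{itemize}
With $X=(1+r)ck+2\sqrt r\sin\theta\sin\theta_*\cos\phi$, the invariants are
\begin{equation}
\begin{aligned}
4s_{13}&=1+r-X+x(c-k),&\qquad 4s_{14}&=1+r+X+x(c+k),\\
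4s_{24}&=1+r-X-x(c-k),&\qquad 4s_{23}&=1+r+X-x(c+k).
\end{aligned}
\label{eq:inv}
\end{equation}
The cross section is $d\sigma=x\,\overline{|A|^2}\,d\omega/256\pi^3$, where $d\omega=dr\,\frac{dc}2\frac{dk}2\frac{d\phi}{2\pi}$.

\paragraph*{Dipole signal.}
By the equivalence theorem~\cite{CG}, the terms that grow with energy describe the production of a component of $\varphi$, that is, of $H$ or of a longitudinal $Z$ or $W$. There is one diagram, and its two outgoing leptons have equal helicity. For positive helicities the dipole vertex contracted with the muon current gives, up to phases,
\begin{equation}
A_L=4D_L\frac{[13][14]}{[12]},\qquad A_R=4D_R\frac{[23][24]}{[12]} .
\end{equation}
For $H$ and $Z$ there is a factor $1/\sqrt2$, and negative helicities contribute too, with $1\leftrightarrow2$. In terms of the normalized densities $f_L=24x\,s_{13}s_{14}$ and $f_R=24x\,s_{23}s_{24}$, the event densities are
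\begin{equation}
S_H=S_Z=\hat N\,\frac{|\delta^0_L|^2+|\delta^0_R|^2}2\,\frac{f_L+f_R}2,\qquad
S_W=\hat N\left(|\delta^+_L|^2f_L+|\delta^+_R|^2f_R\right),
\label{eq:signal}
\end{equation}
where $\hat N=\mathcal Le^4s/(6144\pi^3m_\tau^2v^2)$, so that $\hat N|a_V|^2=10.31\,y$.

Integrating $S_H$ over orientations reproduces the Dalitz distribution of Ref.~\cite{MuC}. For a counting analysis, Eqs.~\eqref{eq:delta} and~\eqref{eq:signal} also predict the ratio of the bounds on $a_Z$ and $a_\gamma$. It is $1.68$ in the Higgs channel and $0.76$ in the charged channel. The simulation of Ref.~\cite{MuC} gives $2.0/1.2=1.67$ and $3.1/4.1=0.76$.

\paragraph*{SM background.}
With massless fermions the SM produces only transverse bosons, and the two outgoing leptons have opposite helicities. SM $\tau^+\tau^-H$ production is suppressed by the $\tau$ Yukawa coupling, so the Higgs background consists of misidentified $Z$ bosons.

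All five-point amplitudes are maximally helicity violating. They take the form of the soft-emission formula at every boson energy~\cite{Berends,MP}, and summing over the boson helicity gives
\begin{equation}
\sum|A|^2=\frac{N_\pm}{s\,r}\,\Big|\sum_{i=1}^4\kappa_i\zeta_i\Big|^2,\qquad
N_+=8(s_{14}^2+s_{23}^2),\qquad N_-=8(s_{13}^2+s_{24}^2).
\label{eq:MHV}
\end{equation}
The upper sign applies when the two fermion lines have equal chirality. The eikonal factors satisfy $|\zeta_i-\zeta_j|^2=s_{ij}/(s_{i5}s_{j5})$ and can be chosen as
\begin{equation}
x\,\zeta_i=\Big(\cot\tfrac\theta2,\ -\tan\tfrac\theta2,\ \sqrt r\,e^{i\phi}\cot\tfrac{\theta_*}2,\ -\sqrt r\,e^{i\phi}\tan\tfrac{\theta_*}2\Big).
\end{equation}
Each $\kappa_i$ is the emission charge of leg $i$ times the coupling of the accompanying $2\to2$ process, and $\sum_i\kappa_i=0$.

For the $Z$, $\kappa_i=e^3G_{\lambda h}(-z_\lambda,z_\lambda,z_h,-z_h)$. A $W^+$ can be emitted from legs 2, 3 and 4. For a left-handed muon the accompanying couplings are $g^2/2$, $(g'^2-g^2)/4$ and $(g'^2+g^2)/4$. For a right-handed muon they are $0$, $g'^2/2$ and $g'^2/2$. With $t=\tan^2\theta_W$ this gives
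\begin{equation}
\kappa^L_i=\frac{g^3}{4\sqrt2}\,(0,-2,1-t,1+t),\qquad \kappa^R_i=\frac{g^3}{4\sqrt2}\,(0,0,2t,-2t).
\end{equation}
The background densities are then $B_{Z,W}=N_{Z,W}\,b_{Z,W}/(xr)$, with
\begin{align}
b_Z&=\sum_{\lambda,h}G_{\lambda h}^2N_{\lambda h}\left|\frac{z_h\sqrt r\,e^{i\phi}}{\sin\theta_*}-\frac{z_\lambda}{\sin\theta}\right|^2,
& N_Z&=\frac{\mathcal Le^6}{256\pi^3s}=4.642,\label{eq:bZ}\\
b_W&=N_+\left|\frac{(k-t)\sqrt r\,e^{i\phi}}{\sin\theta_*}+\tan\frac\theta2\right|^2+N_-\frac{4t^2r}{\sin^2\theta_*},
& N_W&=\frac{\mathcal Lg^6}{4096\pi^3s}=23.84,\label{eq:bW}
\end{align}
where $N_{\lambda h}=N_+$ for $\lambda=h$ and $N_-$ otherwise.

The limit $r\to0$ checks the form and normalization of Eq.~\eqref{eq:bW}. For each charge it gives the cross section for transverse $W^+W^-$ production, $g^4(1+c^2)\tan^2(\theta/2)\,dc/(256\pi s)$, times the probability $g^2dr/(48\pi^2r)$ that an off-shell $W$ converts to $\tau\nu$.

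Equations~\eqref{eq:signal} and~\eqref{eq:bW} show where the gain in the charged channel comes from. The background has a pole at $c=-1$, due to $t$-channel neutrino exchange, and this term vanishes in the backward direction $c=1$. The weak dipole couples mainly to left-handed muons, $|\delta^+_L|^2:|\delta^+_R|^2=1.412:0.299$, and $f_L$ is largest at $c=1$. In addition, the $\tau^-$ is purely right-handed in the signal and purely left-handed in the background.

\subsubsection{Phenomenological analysis}

\paragraph*{Production weights.}
We choose polynomial or nearly polynomial weights that vanish where the background is singular,
\begin{equation}
w_0=x^2r\,(1-c^2)(1-k^2),\qquad w_n^+=x^2\sqrt r\,(1-k^2)\,\ub^{\,n}.
\label{eq:weights}
\end{equation}
The first is used for $H$ and $Z$. The second is used for $W$, with $n=3$ for $a_Z$ and $n=1$ for $a_\gamma$. The integrals of Appendix~\ref{app} give, before efficiencies,
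\begin{equation}
\begin{array}{c|cc}
(S_*,B_*) & a_\gamma & a_Z\\ \hline
\tau\tau H,\ \tau\tau Z\ & \ (6.08\,y,\ 46.6)\ & \ (2.16\,y,\ 46.6)\ \\
W\tau\nu & (5.00\,y,\ 165) & (6.89\,y,\ 18.3)
\end{array}
\label{eq:yields}
\end{equation}
In the first row $B_*$ is the $\tau\tau Z$ background. The signals are then multiplied by $R_1$ and the backgrounds by $R_{-1}$.

\paragraph*{Decay weights.}
We integrate over the decay azimuths, so that different helicities do not interfere and production and decay factorize.

The polar decay angle $\vartheta$ of a $W$ or $Z$ is measured by the energy sharing between its two decay products. Symmetrized under their exchange, its density is $\frac34\sin^2\vartheta$ for the signal and $\frac38(1+\cos^2\vartheta)$ for the background. The weight $\sin^2\vartheta$ gives $(I_1,I_2,I_B)=(\frac45,\frac{24}{35},\frac{16}{35})$, and so multiplies $(S_*,B_*)$ by $(\frac{14}{15},\frac{28}{45})$.

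For an analyzed $\tau$ in the charged channel, let $z=(1+n_z)/2$, which is the pion energy fraction in $\tau\to\pi\nu$. Its density is $2z$ for the signal and $2(1-z)$ for the background. The weight $z^2$ gives $(I_1,I_2,I_B)=(\frac12,\frac13,\frac1{15})$, and so multiplies $(S_*,B_*)$ by $(\frac34,\frac3{20})$.

\paragraph*{Categories.}
We form five disjoint categories, with branching fractions from Refs.~\cite{PDG,YR4}. The first three carry a factor $\epsilon_\tau^2$ in addition to the signal and background efficiencies $\epsilon_{S,B}$ listed here.
\begin{itemize}
\item $H_b$ contains $b$-tagged Higgs candidates, as in Ref.~\cite{MuC}. Here $\epsilon_B=0.96\times0.15\times0.1512=0.0218$ and $\epsilon_S=0.96\times0.5824+\epsilon_B=0.581$, since misidentified $Z$ bosons also carry signal.
\item $H_j$ contains untagged hadronic Higgs candidates, from $gg$, $c\bar c$ and $WW^*\to4q$. With the same misidentification rate, $\epsilon_B=0.15\times0.6991-0.0218=0.0831$ and $\epsilon_S=0.208+\epsilon_B=0.291$. This category is not used in Ref.~\cite{MuC}.
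\item $Z$ contains the remaining hadronic, $e^+e^-$ and $\mu^+\mu^-$ decays, with $\epsilon_S=\epsilon_B=0.85\times0.6991+0.0673=0.662$. The $\vartheta$ weight is applied.
\item $W_0$ and $W_1$ contain hadronic $W$ decays with an unanalyzed or an analyzed $\tau$. Their efficiencies are $0.6741\,\epsilon_\tau$ times $1-F$ and $F$. Both use the $\vartheta$ weight, and $W_1$ also uses the $z$ weight.
\end{itemize}
The resulting yields are in Table~\ref{tab:cat}. The geometrical cuts not yet applied remove less than $4\%$ of $I_1$ in every category (Appendix~\ref{app}), so we multiply each $\mathcal S^2$ by $0.96^2=0.92$.

\begin{table}[htb]
\setlength{\tabcolsep}{9pt}
\begin{tabular}{c|ccc|ccc}
\hline\hline
 & \multicolumn{3}{c|}{$a_\gamma$} & \multicolumn{3}{c}{$a_Z$}\\
 & $S_*/y$ & $B_*$ & $\mathcal S_*^2$ at $y=0.966$ & $S_*/y$ & $B_*$ & $\mathcal S_*^2$ at $y=1.068$\\
\hline
$H_b$ & 2.035 & 0.637 & 3.40 & 0.723 & 0.637 & 0.69\\
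$H_j$ & 1.020 & 2.43 & 0.35 & 0.362 & 2.43 & 0.06\\
$Z$   & 2.163 & 12.0 & 0.34 & 0.768 & 12.0 & 0.05\\
$W_0$ & 1.245 & 29.8 & 0.05 & 1.717 & 3.30 & 0.87\\
$W_1$ & 0.764 & 3.66 & 0.14 & 1.053 & 0.405 & 1.82\\
\hline\hline
\end{tabular}
\caption{Effective yields after efficiencies, valid at all four energies. $\mathcal S_*^2$ is the counting significance squared of $(S_*,B_*)$, shown at the values of $y$ that solve Eq.~\eqref{eq:comb} at 10~TeV.}
\label{tab:cat}
\end{table}

The categories $W_0$ and $W_1$ alone give $|a_Z|<1.2\times10^{-5}$ at 10~TeV. Reference~\cite{MuC} obtains $3.1\times10^{-5}$ from this channel and $1.8\times10^{-5}$ from all channels together.

\subsection{Combined sensitivity and global picture}

The categories and the direct channel are disjoint, so the total significance reaches $\mathcal S=2$ no later than at the solution of
\begin{equation}
0.92\sum_i\mathcal S^2_{*i}(y)+\mathcal S^2_{\tau\tau}(y)=4 .
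\label{eq:comb}
\end{equation}
For $\sqrt s=3,6,10,14$~TeV the solutions are $y=0.88,\,0.95,\,0.97,\,0.97$ for $a_\gamma$, and $y=0.415,\,0.87,\,1.07,\,1.14$ for $a_Z$. Table~\ref{tab:final} gives the corresponding bounds. Every entry improves on Ref.~\cite{MuC}, although we leave out its vector-boson-scattering and Higgs-decay channels. The weak bounds gain a factor $2.8$, $1.9$, $1.7$ and $1.7$ at the four energies, and the electromagnetic bounds gain about $1.2$.

\begin{table}[htb]
\setlength{\tabcolsep}{8pt}
\begin{tabular}{l|cccc}
\hline\hline
$\sqrt s$ [TeV] & 3 & 6 & 10 & 14\\
\hline
$|\Delta a_\tau|$ [$10^{-5}$] & 10.4 (13) & 2.7 (3.2) & 0.98 (1.2) & 0.50 (0.59)\\
$|\Delta a^Z_\tau|$ [$10^{-5}$] & 7.2 (20) & 2.6 (5.0) & 1.03 (1.8) & 0.54 (0.93)\\
$|d_\tau|$ [$10^{-20}\ecm$] & 58 (72) & 15 (18) & 5.5 (6.6) & 2.8 (3.4)\\
$|d^Z_\tau|$ [$10^{-20}\ecm$] & 40 (110) & 14 (28) & 5.7 (10) & 3.0 (5.3)\\
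\hline\hline
\end{tabular}
\caption{Combined one-parameter bounds at the nominal $95\%$ CL. Those of Ref.~\cite{MuC} are in parentheses.}
\label{tab:final}
\end{table}

Table~\ref{tab:steps} separates the sources of the gain. Its second row uses only the momenta and charges of the undecayed particles, so the improvement does not depend on our polarimetry assumption alone. Its last row shows that the bounds remain below the nominal ones of Ref.~\cite{MuC} even with the stricter criterion $q=4$.

As a comparison of normalizations, our amplitudes applied to the $\tau^+\tau^-$ counting analysis of Ref.~\cite{MuC} give $|\Delta a_\tau|<8.4\times10^{-5}$ at 10~TeV, against $8.8\times10^{-5}$ found there. Differences of about $5\%$ between the two calculations are therefore not significant.

\begin{table}[htb]
\setlength{\tabcolsep}{8pt}
\begin{tabular}{l|cc}
\hline\hline
 & $|a_\gamma|$ [$10^{-5}$] & $|a_Z|$ [$10^{-5}$]\\
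\hline
Counting, all channels~\cite{MuC} & 1.2 & 1.8\\
Production weights only & 1.00 & 1.28\\
Adding boson and $\tau$ helicities & 0.99 & 1.10\\
Adding transverse $\tau$ spin & 0.98 & 1.03\\
All information, criterion $q=4$ & 1.11 & 1.12\\
\hline\hline
\end{tabular}
\caption{Bounds at 10~TeV as information is added.}
\label{tab:steps}
\end{table}

The electromagnetic gain is smaller because that bound rests on about two effective Higgs events, and background rejection cannot add signal. The same consideration limits any further progress. For $S\ge0$ one has $q\le2\int S$. With our efficiencies, the three associated samples contain in total $14.1\,y$ signal events for $a_\gamma$ and $11.8\,y$ for $a_Z$. Even without background, an analysis of these samples that integrates over decay azimuths cannot reach $q=4$ below $|a_V|\simeq4\times10^{-6}$ at 10~TeV.

At this energy $\Delta a^Z_\tau$ now reaches the FCC-ee rate projection of Table~\ref{tab:status}, which was the one FCC-ee entry ahead of the muon collider in Ref.~\cite{MuC}. We do not surpass the idealized $Z$-pole spin projections of Ref.~\cite{Du}. They are stronger by a factor $1.2$ for $d_\tau$ and by an order of magnitude for $d^Z_\tau$. They require control of spin asymmetries at the $10^{-5}$ level, whereas the bounds obtained here rest on a few events and on percent-level asymmetries.

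\section{Summary}
\label{sec:summary}

We have computed the dipole signal and the SM background in $\tau$ production at a multi-TeV muon collider, with their full kinematic and helicity dependence. Equation~\eqref{eq:eff} turns these distributions into lower bounds on the significance that remain valid for small event numbers. For 10~TeV and $10\,\mathrm{ab}^{-1}$ we obtain
\begin{equation}
\begin{aligned}
|\Delta a_\tau|&<9.8\times10^{-6}, &\qquad |d_\tau|&<5.5\times10^{-20}\ecm,\\
|\Delta a^Z_\tau|&<1.0\times10^{-5}, & |d^Z_\tau|&<5.7\times10^{-20}\ecm .
\end{aligned}
\end{equation}
To our knowledge these are the strongest projections for this machine.

The ranking of the channels changes as well. Higgs-associated production still leads for the electromagnetic moments. For the weak moments the leading probe is $W\tau\nu$ production with a backward $W$ and a right-handed $\tau$ at 10~TeV and above, and transverse polarization in $\tau^+\tau^-$ production at 3~TeV.

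Because the backward region contains little irreducible background, effects neglected both here and in Ref.~\cite{MuC} will matter more there. A detector study should address in particular $\tau$ charge misidentification, the reconstruction of the neutrino in the presence of initial-state radiation, and $\tau$ polarimetry at TeV energies.

\appendix
\section{Weighted integrals and acceptance}
\label{app}

Averaging Eq.~\eqref{eq:inv} over $\phi$ gives
\begin{align}
\langle f_L\rangle&=6x\left[(1-k^2)(\ub^2+r^2u^2)+4ru\ub k^2\right],\\
\langle N_\pm\rangle&=2(1+r^2)\left[\ub^2(1\pm k)^2+u^2(1\mp k)^2\right]+16ru\ub(1-k^2),\\
\langle N_\pm\cos\phi\rangle&=\pm2(1+r)\sqrt r\,\sin\theta\sin\theta_*\,(1\pm ck),
\end{align}
and $f_R$ follows from $f_L$ by $u\leftrightarrow\ub$. The remaining integrals are Beta functions. Below, $I_1$ and $I_2$ refer to a signal of unit normalization.

\paragraph*{Neutral channels.}
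For the weight $w_0$,
\begin{align}
I_1&=\frac{16}{75}\int_0^1\!dr\,x^3r\,(3+2r+3r^2)=\frac{344}{7875}=0.04368,\\
I_2&=\frac{64}{1225}\int_0^1\!dr\,x^5r^2\,(8+4r+8r^2)=\frac{416}{128625}=0.003234,\\
\frac{I_B}{N_Z}&=\int_0^1\!dr\,x^3r(1+r)\left[\frac{256}{525}K(1+r)^2-\frac{256}{225}K'r\right]=\frac{32K}{525}-\frac{128K'}{4725}=0.05508,
\end{align}
where $K=\sum_{\lambda,h}G^2_{\lambda h}z_h^2=1.624$ and $K'=\sum_{\lambda,h}G^2_{\lambda h}|z_\lambda z_h|=1.620$. The signal normalization is $10.31\,y$ for $a_\gamma$, and $(z_L^2+z_R^2)/2=0.355$ times this for $a_Z$. This gives the first row of Eq.~\eqref{eq:yields}.

\paragraph*{Charged channel.}
Averaging over $\phi$ and $k$,
\begin{align}
\left\langle(1-k^2)^2b_W\right\rangle={}&2r(1+r^2)(\alpha_-\ub^2+\alpha_+u^2)+16\alpha_0r^2u\ub+\frac{256}{35}ru^2\nonumber\\
&+\frac{128}{105}(1+r^2)(\ub^2+u^2)\frac u\ub-8r(1+r)\,u\left(\frac{8t}{15}-\frac{8c}{105}\right),
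\end{align}
with $\alpha_\pm=\frac4{21}\pm\frac{8t}{15}+4t^2$ and $\alpha_0=\frac8{105}+\frac{8t^2}3$. Multiplying by $x^3$ and integrating over $r$, and doing the same for the signal moments, we find
\begin{align}
I_B/N_W&=\int du\,\ub^{2n}\left(0.04435\,\ub^2+0.3645\,u\ub+0.3209\,u^2+0.3251\,u^3/\ub\right),\\
I_1^L&=\frac{512}5\int du\,\ub^{n}\left(\frac{\ub^2}{315}+\frac{u\ub}{1155}+\frac{u^2}{3003}\right),\\
I_2^L&=\frac1{735}\int du\,\ub^{2n}\left(48\ub^2+8u\ub+4u^2\right).
\end{align}
The moments $I^R_{1,2}$ follow by $u\leftrightarrow\ub$ inside the parentheses. The angular cut on the $W$ restricts $u$ to values above $u_0=\sin^25^\circ=0.0076$, and its effect near $u=1$ is negligible. The results are
\begin{equation}
\begin{array}{c|ccccc}
n & I_1^L & I_1^R & I_2^L & I_2^R & I_B/N_W\\ \hline
3 & \ 0.05528\ & \ 0.01380\ & \ 0.006947\ & \ 0.000975\ & \ 0.01157\\
1 & - & 0.04275 & - & 0.003769 & 0.05370
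\end{array}
\end{equation}
The $(L,R)$ moments are combined with coefficients $(1.412,0.299)$ for $a_Z$ and $(0,1)$ for $a_\gamma$. This gives the second row of Eq.~\eqref{eq:yields}.

\paragraph*{Acceptance.}
We evaluate the cuts in the frame of the hard collision. At fixed $r$ and $k$ the direction of each $\tau$ is uniformly distributed under $d\omega$, and each beam cone covers a fraction $u_0$ of the sphere. To first order in $u_0$, the loss is therefore $u_0$ times the integral evaluated with the $\tau$ along the beam. In that configuration one of $f_{L,R}$ vanishes and the other equals $6x^3(1-k^2)$.

In the neutral channels there are four such configurations, and $w_0\le x^2r(1-k^2)$. They remove at most $4u_0\cdot\frac85\int dr\,x^5r=0.00116$ from $I_1$, or $2.7\%$. In the charged channel each of $I_1^{L,R}$ loses at most $u_0\cdot\frac{16}5\int dr\,x^5\sqrt r=0.00138$, which is $2.9\%$ of $I_1$ for $a_Z$ and $3.2\%$ for $a_\gamma$.

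Since $\Delta R$ is never smaller than the opening angle, isolation can fail only for $r\lesssim0.01$ or $1-|k|<0.083\,r$. The region $r<0.01$, which the mass cut also removes, holds $0.1\%$ of $I_1$ in the neutral channels and at most $0.7\%$ in the charged one. The region $1-|k|<0.083\,r$ holds about $0.2\%$ or less, and the angular cut on a neutral boson removes less than $0.1\%$. The total loss is below $4\%$ in each case.

\end{document}
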